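\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gq}{g_{\Q}}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title{Knots of Order Two up to Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct knots $K$ such that $K\#K$ bounds a genus one surface in the four-ball, while $K$ is arbitrarily far from every negative amphichiral knot and from every rationally slice knot. We also show that Gordon's conjecture on knots of concordance order two is false modulo each term $\cF_n$, $n\geq 1$, of the solvable filtration.
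\end{abstract}

\section{Introduction}

Truong \cite{Truong} defined concordance invariants $\nu_n(K)$ using truncated Heegaard Floer homology, and asked whether any of them can be nonzero on a knot of finite concordance order. Behind this question is a conjecture that goes back to Gordon \cite{Gordon,LivSurvey}: every element of order two in the concordance group $\cC$ is represented by a negative amphichiral knot, that is, a knot isotopic to its reversed mirror image $-K$.

Kawauchi \cite{Kawauchi} proved that a knot which is negative amphichiral by an involution is \emph{rationally slice}, meaning that it bounds a disk in a rational homology ball. Di Prisa, Lee and \c{S}avk \cite{DPLS} extended this to all negative amphichiral knots. The local equivalence class of the knot Floer complex is trivial for smoothly rationally slice knots (see \cite{HKPS}). Thus, for a knot $K$ with $K\#K$ slice, each of the following statements implies the next:
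\begin{enumerate}
\item[(A)] $K$ is concordant to a negative amphichiral knot.
\item[(B)] $K$ is rationally slice.
\item[(C)] $\nu_n(K)=0$ for all $n$.
\end{enumerate}
None of the three is known to hold for all such $K$. Statement (B) is a special case of the question of whether knots in $S^3$ have any torsion modulo rational concordance \cite{ChaMemoir,Lee}. The analogue of (A) in high dimensions is false \cite{CorayMichel}, but that proof uses surgery theory that is not available for classical knots.

Our main theorem says that (A) and (B) fail by an arbitrarily large amount once the slice disk for $K\#K$ is allowed a single handle. Let $g_4$ denote the smooth four-ball genus. Let $\gq(K)$ denote the least genus of a locally flat oriented surface bounded by $K$ in any topological rational homology ball with boundary $S^3$.

\begin{theorem}\label{thm:main}
For every $N\geq 1$ there is a sequence of algebraically slice knots $K_1,K_2,\dots$ in $S^3$ with the following properties:
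\begin{enumerate}
\item[(i)] $g_4(K_i\#K_i)\leq 1$ for every $i$.
\item[(ii)] $\gq(K_{i_1}\#\cdots\#K_{i_k})\geq N$ whenever $k\geq1$ and $i_1<\dots<i_k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every $N$ there is a knot $K$ that is joined to $-K$ by a smooth cobordism of genus one, and such that every locally flat oriented cobordism from $K$ to a negative amphichiral knot has genus at least $N$.
\end{corollary}

So no function of $g_4(K\#K)$ bounds the distance from $K$ to the negative amphichiral knots, in either category. A proof of (A) or (B) would have to break down completely on passing from disks to tori.

The closest earlier result is due to Miller \cite{Miller}, who found knots of order two with arbitrarily large four-ball genus. Those knots are negative amphichiral, so they have $\gq=0$. The same is true of the two-torsion of Livingston \cite{LivOrder2} and of Cochran, Harvey and Leidy \cite{CHLtorsion}. From these papers we take the idea of infecting a symmetric knot by companions and their mirror images. Our genus bound follows the methods of \cite{ChaGenus,CMP,Miller}.

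The new ingredient is an orientation-reversing symmetry of order \emph{four}. The Smith conjecture forbids such a symmetry from reversing a nontrivial knot. However, it can reverse a two-component link, and one band turns the link into a knot. On a part of the Alexander module the symmetry acts as a complex structure. An involution has eigenspaces, and these supply metabolizers on which the signatures of the companions cancel. A complex structure over a real field has none. Order four symmetries were used for a different purpose, chirally cosmetic bandings, in \cite{IchiharaJong}.

A second approximation to concordance is the solvable filtration $\{\cF_n\}$ of Cochran, Orr and Teichner \cite{COT}. In its quotients, the conjecture fails with no error term. We deduce this from theorems of Hartley \cite{Hartley}, Boyle and Chen \cite{BoyleChen}, and Davis \cite{Davis}.

\begin{theorem}\label{thm:solv}
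For every $n\geq1$ there is a knot in $S^3$ that has order two in $\cC/\cF_n$ and is not algebraically concordant to any negative amphichiral knot.
\end{theorem}

Finally, the contrast between orders two and four also appears in knot Floer homology over $\F=\Z/2$. A symmetric self-duality of a knot-like complex forces (C), but a general self-duality does not, already for $\nu_2$ (Proposition~\ref{prop:wu} and Example~\ref{ex:complex}).

We do not settle Gordon's conjecture or Truong's question. In particular, we do not claim that the knots $K_i\#K_i$ are slice.

\vspace{3mm}
\noindent\textbf{Organization of the paper.} Section~\ref{sec:background} collects the facts we need about $L^2$-signatures and surfaces in rational balls. In Section~\ref{sec:knots} we construct the knots and the genus one cobordism. In Section~\ref{sec:computations} we bound $\gq$ from below and prove Theorem~\ref{thm:main}. Section~\ref{sec:solv} proves Theorem~\ref{thm:solv}, and Section~\ref{sec:floer} treats self-dual complexes. Section~\ref{sec:future} lists some open questions.

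\section{A brief background on $L^2$-signatures and rational balls}\label{sec:background}

Let $M_K$ denote zero surgery on $K$. Put
\[
\Lambda=\Q[s^{\pm1}],\qquad \Gamma=(\Q(s)/\Lambda)\rtimes\Z,
\]
where the generator of $\Z$ acts as multiplication by $s$. The group $\Gamma$ is poly-(torsion-free abelian).

A closed oriented three-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$ have a von Neumann invariant $\rho(M,\phi)\in\mathbb{R}$. For a knot $J$, let $\rho_0(J)$ be the average of the Levine--Tristram signature over the unit circle. It is additive, changes sign under mirroring, and equals $4/3$ for the left-handed trefoil.

To \emph{infect} along an unknot $\eta$ by a knot $J$ is to replace a tubular neighborhood of $\eta$ with the exterior of $J$. The meridian of $J$ is glued to the zero-framed longitude of $\eta$, and the longitude of $J$ to the meridian of $\eta$. Infection along the components of an unlink in $S^3$ gives $S^3$ again. It preserves the linking numbers of curves that avoid the unlink.

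We use three published results.
\begin{enumerate}
\item[($\rho$1)] For each $M$ there is a constant $C(M)$ such that $|\rho(M,\phi)|\leq C(M)$ for all $\phi$ \cite{CheegerGromov}.
\item[($\rho$2)] If $M$ bounds a compact connected oriented topological four-manifold $W$ and $\phi$ extends over $W$, then $|\rho(M,\phi)|\leq 2b_2(W)$ \cite{COT,ChaGenus}.
\item[($\rho$3)] Let $K$ be obtained from a knot $R$ by infection by knots $J_\alpha$ along the components $\eta_\alpha$ of an unlink. Suppose that $\phi\colon\pi_1(M_K)\to\Gamma$ kills the longitude of each $J_\alpha$. Then $\phi$ induces $\phi_R\colon\pi_1(M_R)\to\Gamma$, and
\[
\rho(M_K,\phi)=\rho(M_R,\phi_R)+\sum_{\phi(\eta_\alpha)\neq1}\rho_0(J_\alpha)
\]
\cite[Lemma 2.3]{CHLblanchfield}. Here $\phi$ is evaluated on a zero-framed push-off of $\eta_\alpha$.
\end{enumerate}

The next two lemmas adapt standard arguments \cite{ChaGenus} to rational balls. The integer $c$ below is the complexity of \cite{CochranOrr,ChaMemoir}.

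\begin{lemma}\label{lem:W}
Let $\gq(K)=h$. Then $M_K$ bounds a compact connected oriented topological four-manifold $W$ with $b_2(W)=2h$. Moreover, there is an epimorphism $\epsilon\colon\pi_1(W)\to\Z$ that sends the meridian of $K$ to an integer $c>0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a connected surface of genus $h$ bounded by $K$ in a rational ball $B$. It has a normal bundle \cite[Section 9.3]{FQ}. We trivialize this bundle and let $E$ be the exterior of $\Sigma$. Then $\chi(E)=2h$, and $H_1(E;\Q)\cong\Q$ is generated by the meridian. Let $\epsilon\colon\pi_1(E)\to\Z$ be the epimorphism that is positive on the meridian. The curve $\partial\Sigma\times\{\mathrm{pt}\}\subset\Sigma\times S^1$ is null-homologous in $E$, so it is the zero-framed longitude of $K$.

Let $\widehat\Sigma$ be $\Sigma$ capped off by a disk. The restriction of $\epsilon$ to $\Sigma\times\{\mathrm{pt}\}$ defines a class in $H^1(\widehat\Sigma;\Z)$. This class is zero, or a multiple of the dual of a nonseparating simple closed curve. Hence it extends over some handlebody $H$ with boundary $\widehat\Sigma$. Set
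\[
W=E\cup_{\Sigma\times S^1}(H\times S^1).
\]
Then $\partial W=M_K$, $\chi(W)=2h$, and $\epsilon$ extends over $W$.

Since $H_1(\Sigma)\to H_1(H)$ is onto, so is $H_1(E)\to H_1(W)$. It follows that $H_1(M_K;\Q)\to H_1(W;\Q)$ is an isomorphism. Thus $b_1(W)=1$ and, by duality, $b_3(W)=0$. This gives $b_2(W)=2h$.
\end{proof}

We use $\epsilon$ to define homology with coefficients in $\Lambda$. The module $H_1(M_K;\Lambda)$ and its Blanchfield form
\[
\Bl\colon H_1(M_K;\Lambda)\times H_1(M_K;\Lambda)\to\Q(s)/\Lambda
\]
are obtained from the rational Alexander module and Blanchfield form of $K$ by the flat base change $t\mapsto s^c$.

\begin{lemma}\label{lem:P}
Let $W$ be as in Lemma~\ref{lem:W}, and let $P$ be the kernel of $i_*\colon H_1(M_K;\Lambda)\to H_1(W;\Lambda)$. There is a submodule $P_0\subset P$ such that $\Bl(P_0,P_0)=0$ and $P/P_0$ can be generated by $2h$ elements.
\end{lemma}

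\begin{proof}
The module $P$ is the image of the boundary map $\partial$ on $H_2(W,M_K;\Lambda)$. Let $P_0$ be the image of the torsion submodule. Specializing to $s=1$ shows that the rank of $H_2(W,M_K;\Lambda)$ is at most $\dim H_2(W,M_K;\Q)=2h$. Since $\Lambda$ is a principal ideal domain, $P/P_0$ can be generated by $2h$ elements.

Let $x\in H_2(W,M_K;\Lambda)$ be torsion and let $y\in H_1(M_K;\Lambda)$. Up to sign, $\Bl(\partial x,y)$ is the value on $(x,i_*y)$ of the linking pairing between the torsion submodules of $H_2(W,M_K;\Lambda)$ and $H_1(W;\Lambda)$. It therefore vanishes when $y\in P$.
\end{proof}

\section{The knots $K(m,d)$}\label{sec:knots}

View $S^3$ as $(\mathbb{C}\times\mathbb{R})\cup\{\infty\}$, and let
\[
r(z,w)=(iz,-w).
\]
This is an orientation-reversing diffeomorphism of order four. The group it generates acts freely away from the axis $\{z=0\}\cup\{\infty\}$.

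\subsection*{A symmetric surface}
The annulus $\{|z|=1,\ |w|\leq1\}$ is invariant under $r$, which reverses its orientation and preserves its outward normal. Let $S$ be a genus one surface, made of a disk and two bands, with Seifert matrix
\[
\Theta=\begin{pmatrix}0&2\\1&0\end{pmatrix}.
\]
Fix $m\geq1$. Attach $m$ copies of $S$ to the top boundary circle of the annulus by boundary connected sum, inside disjoint small balls in the quadrant $0<\arg z<\pi/2$. Attach their images under $r$, $r^2$ and $r^3$ as well. The result is a connected oriented surface $\widehat F$ with two boundary components. It is invariant under $r$, and $r$ reverses its orientation.

Let $F$ be obtained from $\widehat F$ by deleting a thin neighborhood of the arc $\{z=1,\ |w|\leq1\}$. Then $F$ is a boundary connected sum of $4m$ genus one surfaces, and $R=\partial F$ is a knot. The map $r$ preserves the normal direction of $\widehat F$ and negates linking numbers. So the image of a copy of $S$ under $r^k$ has Seifert matrix $(-1)^k\Theta$.

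The group $H_1(S^3\setminus F)$ is free on the meridians of the bands. They generate the rational Alexander module of $R$, with relations given by the blocks
\[
\pm(t\Theta-\Theta^T)=\pm\begin{pmatrix}0&2t-1\\t-2&0\end{pmatrix}.
\]
Let $x_i$ and $y_i$ be the meridians in the $i$th copy of $S$ that are annihilated by $t-2$ and $2t-1$, respectively. Then the Alexander module is
\begin{equation}\label{eq:module}
\bigoplus_{i=1}^m\bigoplus_{k=0}^3\left(\frac{\Q[t^{\pm1}]}{(t-2)}\,r^kx_i\ \oplus\ \frac{\Q[t^{\pm1}]}{(2t-1)}\,r^ky_i\right).
\end{equation}
The $4m$ summands in parentheses are mutually orthogonal for the Blanchfield form, and
\begin{equation}\label{eq:pairing}
\Bl(r^kx_i,r^ky_i)=(-1)^k\Bl(x_i,y_i)\neq0.
\end{equation}

Although $r$ does not preserve $F$, it permutes the meridians of the bands. We also write $r$ for the resulting automorphism of $H_1(S^3\setminus F)$. Let $X,Y\subset H_1(S^3\setminus F)$ be the lattices of rank $2m$ with bases
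\begin{equation}\label{eq:bases}
\{\,r^k(x_i-r^2x_i)\,\}\qquad\text{and}\qquad\{\,r^k(y_i-r^2y_i)\,\},\qquad 1\leq i\leq m,\quad k\in\{0,1\}.
\end{equation}
Both are invariant under $r$, and $r^2=-1$ on both.

\begin{definition}
A \emph{test vector} is an element of one of the two bases \eqref{eq:bases}, or a sum of two distinct elements of the same basis. We list the test vectors as $u_1,\dots,u_\ell$.
\end{definition}

\subsection*{The infection}
Each $u_j$ is a signed sum of two or four meridians. Choose small oriented meridional disks for the corresponding bands. Join them by thin strips, away from $\widehat F$ and from the axis, to form a single embedded disk $D_j$. Then $\eta_j=\partial D_j$ is disjoint from $\widehat F$ and represents $u_j$.

The action of $r$ is free away from the axis, and the disks $D_j$ are thin neighborhoods of trees. So by general position we may assume that the $4\ell$ disks $r^kD_j$ are pairwise disjoint. The curves $r^k\eta_j$ then form an unlink in the complement of $\widehat F$, and $r^k\eta_j$ represents $r^ku_j$.

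Fix $d\geq1$, and let $J_j$ be the connected sum of $2^jd$ left-handed trefoils. Infect along $\eta_j$ by $J_j$. Along $r^k\eta_j$, glue in another copy of the exterior of $J_j$, using the first gluing map followed by $r^k$. This is an infection by $J_j$ when $k$ is even and by its mirror image when $k$ is odd, up to string orientation. The result of all these infections is again $S^3$.

\begin{definition}
The knot $K(m,d)\subset S^3$ is the image of $R$ after these infections.
\end{definition}

The surface $F$ survives as a Seifert surface for $K(m,d)$, and linking numbers are unchanged. Hence $K(m,d)$ is algebraically slice, and \eqref{eq:module} and \eqref{eq:pairing} hold for $K(m,d)$. A push-off of $r^k\eta_j$ still represents $r^ku_j$.

\begin{proposition}\label{prop:upper}
The knot $K=K(m,d)$ is joined to $-K$ by a smooth cobordism of genus one. In particular, $g_4(K\#K)\leq1$.
\end{proposition}

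\begin{proof}
The map $r$ extends over the infected three-sphere by permuting the copies of the knot exteriors. The extension reverses the orientations of $S^3$ and of $\widehat F$.

Orient $F'=r(F)$ as a subsurface of $\widehat F$. Then $r$ takes $K=\partial F$ to $\partial F'$, reversing both the ambient orientation and the string orientation. Thus $\partial F'=-K$.

The surface $\widehat F$ is obtained from each of $F$ and $F'$ by adding one band. So one oriented saddle move takes $K$ to $\partial\widehat F$, and a second takes $\partial\widehat F$ to $-K$. Together they form a cobordism of genus one.
\end{proof}

\begin{remark}
No knot $K$ other than the unknot is reversed by an orientation-reversing periodic diffeomorphism of order greater than two. The square of such a map would fix $K$ pointwise, contradicting the Smith conjecture \cite{Smith}. This is why the annulus has to be cut asymmetrically.
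\end{remark}

\section{Computations}\label{sec:computations}

The order of $r$ enters through the following lemma, which is false for involutions.

\begin{lemma}\label{lem:linear}
Let $\kk$ be a field in which $-1$ is not a square. Let $A$ be a $\kk$-vector space with basis $e_1,\dots,e_n$, and let $r$ be an endomorphism of $A$ with $r^2=-1$. Suppose that $L\subset A$ has codimension at least two. Then there is a vector $u$, of the form $e_a$ or $e_a+e_b$ with $a\neq b$, such that $u$ and $ru$ are linearly independent in $A/L$.
\end{lemma}

\begin{proof}
Choose a surjection $\pi\colon A\to\kk^2$ that kills $L$, and consider the quadratic form
\[
q(u)=\det(\pi u,\pi ru).
\]
If the lemma fails, then $q$ vanishes on all $e_a$ and all $e_a+e_b$, so $q=0$. Polarizing gives
\[
\det(\pi u,\pi rv)+\det(\pi v,\pi ru)=0\qquad\text{for all }u,v\in A.
\]
If $\pi u=0$, it follows that $\det(\pi v,\pi ru)=0$ for all $v$, and so $\pi ru=0$. Hence $r$ descends to $\kk^2$. Since $q=0$, every nonzero vector of $\kk^2$ is an eigenvector. An eigenvalue is a square root of $-1$, which is a contradiction.
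\end{proof}

\begin{proposition}\label{prop:lower}
Let $N\geq1$ and $m=2N$, and let $Q$ be any knot. If $d\geq C(M_{R\#Q})+4N$, then
\[
\gq(K(m,d)\#Q)\geq N.
\]
\end{proposition}

\begin{proof}
Put $M=M_{K(m,d)\#Q}$, and suppose that $h=\gq(K(m,d)\#Q)\leq N-1$. Let $W$, $\epsilon$, $c$, $P$ and $P_0$ be as in Lemmas~\ref{lem:W} and \ref{lem:P}. We will find a homomorphism $\pi_1(W)\to\Gamma$ for which the contributions of the companions do not cancel.

\medskip
\noindent$\bullet$ \textbf{A large part of the module survives in $W$.}
Let $A_X$ and $A_Y$ be the submodules of $H_1(M;\Lambda)$ generated by $X$ and $Y$. The polynomials $s^c-2$ and $2s^c-1$ are irreducible by Eisenstein's criterion. By \eqref{eq:module}, $A_X$ and $A_Y$ are vector spaces of dimension $2m$, with bases \eqref{eq:bases}, over the fields
\[
\Lambda/(s^c-2)\qquad\text{and}\qquad\Lambda/(2s^c-1).
\]
Both fields embed in $\mathbb{R}$, whatever the value of $c$. We extend $r$ linearly to $A_X$ and $A_Y$.

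By \eqref{eq:pairing}, the Blanchfield pairing between the two bases is diagonal, with entries $\pm2\Bl(x_i,y_i)\neq0$. So $A_X$ and $A_Y$ are perfectly paired. As $\Bl$ vanishes on $P_0$,
\[
\dim(P_0\cap A_X)+\dim(P_0\cap A_Y)\leq2m.
\]
The quotient $(P\cap A_X)/(P_0\cap A_X)$ embeds in $P/P_0$. Since $\Lambda$ is a principal ideal domain, it can be generated by $2h$ elements, and so it has dimension at most $2h$. The same holds for $Y$. Therefore
\[
\dim(P\cap A_X)+\dim(P\cap A_Y)\leq2m+4h.
\]
It follows that for one of the two choices $A\in\{A_X,A_Y\}$, the subspace $P\cap A$ has codimension at least $m-2h\geq2$ in $A$.

\medskip
\noindent$\bullet$ \textbf{An unbalanced character.}
By Lemma~\ref{lem:linear}, there is a test vector $u_{j_0}\in A$ such that $u_{j_0}$ and $ru_{j_0}$ are independent in $A/(P\cap A)$. The ground field of $A$ embeds in $\Q(s)/\Lambda$ as a $\Lambda$-module. Hence there is a $\Lambda$-linear map
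\[
\psi\colon A/(P\cap A)\to\Q(s)/\Lambda\qquad\text{with}\qquad\psi(u_{j_0})\neq0,\quad\psi(ru_{j_0})=0.
\]
Now $A/(P\cap A)$ is a submodule of $H_1(W;\Lambda)$, and $\Q(s)/\Lambda$ is an injective $\Lambda$-module. So $\psi$ extends to $H_1(W;\Lambda)$.

Choose a splitting of $\epsilon$. Since $H_1(W;\Lambda)=H_1(\ker\epsilon;\Q)$, we obtain a homomorphism
\[
\phi\colon\pi_1(W)\to H_1(W;\Lambda)\rtimes\Z\to\Gamma.
\]
A loop in $\ker\epsilon$ is killed by $\phi$ exactly when its class in $H_1(W;\Lambda)$ is killed by $\psi$. This condition does not depend on how the loop is joined to the basepoint.

\medskip
\noindent$\bullet$ \textbf{Computation of $\rho(M,\phi)$.}
The infection curves miss a Seifert surface, so the group of each companion lies in $\ker\epsilon$. Its image under $\phi$ is therefore abelian, and its longitude is killed. Thus ($\rho$3) applies to $K(m,d)\#Q$, viewed as an infection of $R\#Q$.

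The curves $\eta_j$ and $r^2\eta_j$ represent $\pm u_j$ and carry $J_j$. The curves $r\eta_j$ and $r^3\eta_j$ represent $\pm ru_j$ and carry the mirror image of $J_j$. Define
\[
\delta_j=\begin{cases}
1,&\text{if }\psi(u_j)\neq0\text{ and }\psi(ru_j)=0,\\
-1,&\text{if }\psi(u_j)=0\text{ and }\psi(ru_j)\neq0,\\
0,&\text{otherwise.}
\end{cases}
\]
Then
\[
\rho(M,\phi)-\rho(M_{R\#Q},\phi_{R\#Q})=\sum_{j=1}^\ell2\delta_j\,\rho_0(J_j)=\frac{8d}{3}\sum_{j=1}^\ell2^j\delta_j.
\]
We have $\delta_{j_0}=1$. The last sum is therefore a nonzero integer, because its first nonzero term is divisible by a smaller power of two than the later terms. By ($\rho$1),
\[
|\rho(M,\phi)|\geq d-C(M_{R\#Q})\geq4N.
\]
On the other hand, ($\rho$2) gives $|\rho(M,\phi)|\leq2b_2(W)=4h<4N$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=2N$. We define $K_i=K(m,d_i)$ inductively. Choose $d_i\geq C(M_{R\#Q})+4N$ for each of the finitely many knots $Q$ that are sums of distinct knots among $K_1,\dots,K_{i-1}$, including the empty sum. Part (i) is Proposition~\ref{prop:upper}. Part (ii) is Proposition~\ref{prop:lower}, applied to $K_{i_k}$ and $Q=K_{i_1}\#\cdots\#K_{i_{k-1}}$.
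\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $K=K_1$. Proposition~\ref{prop:upper} gives the genus one cobordism to $-K$. A negative amphichiral knot $J$ bounds a disk in a rational homology ball \cite{DPLS}. Attaching this disk to a cobordism of genus $h$ from $K$ to $J$ shows that $h\geq\gq(K)\geq N$.
\end{proof}

\begin{remark}
For links there is no error term. In the infected sphere that contains $K_1$, the two-component link $\partial\widehat F$ is isotopic to its reversed mirror image, with the components exchanged. It is one saddle move away from $K_1$. So every connected oriented surface that it bounds in a rational ball has genus at least $N-1$.
\end{remark}

\section{The solvable filtration}\label{sec:solv}

The Smith conjecture can also be avoided by leaving $S^3$. Let $\widehat\cC$ be the group of knots in integer homology spheres modulo topological homology concordance. Solvability is a property of the zero surgery, so it defines subgroups $\widehat\cF_n\subset\widehat\cC$. A knot in $S^3$ lies in $\widehat\cF_n$ exactly when it lies in $\cF_n$. We use the following results.
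\begin{itemize}
\item Every knot in a homology sphere is equivalent modulo $\widehat\cF_n$ to a knot in $S^3$ \cite{Davis}.
\item A $1$-solvable knot has metabolic rational Blanchfield form, so its Alexander polynomial has the form $f(t)f(t^{-1})$ up to units \cite{COT}. The same holds for algebraically slice knots.
\item If $J\subset S^3$ is negative amphichiral, then $\Delta_J(t^2)\doteq f(t)f(t^{-1})$ for some integer Laurent polynomial $f$ \cite{HartleyKawauchi,Hartley}.
\item For every $f\in\Z[z]$ with $f(0)=1$, there is a negative amphichiral knot in $S^3$ with Conway polynomial $f(z)f(-z)$ \cite{BoyleChen}.
\end{itemize}

Boyle and Chen proposed the double branched covers of negative amphichiral knots of determinant one as a source of torsion in the homology cobordism group. We use these covers together with their branch sets.

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Take $f(z)=1+4z+z^3$. We obtain a negative amphichiral knot $J_0\subset S^3$ with Alexander polynomial
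\[
G(t)=1-(t-2+t^{-1})(t+2+t^{-1})^2=-\theta(t+t^{-1}),\qquad\text{where }\theta(x)=x^3+2x^2-4x-9.
\]

We claim that $G$ is irreducible over $\Q$. The cubic $\theta$ has no rational root. So it suffices to show that $x^2-4$ is not a square in the field $\Q[x]/(\theta)$. Modulo $5$, the polynomial $\theta$ has the simple root $x=1$. Hence the field embeds in $\Q_5$ with $x^2-4\equiv2\pmod5$, and $2$ is not a square modulo $5$. This proves the claim. Note also that $G(-t)$ is not a unit multiple of $G(t)$, since $\theta(-x)\neq\pm\theta(x)$.

For a knot $K$ in a homology sphere, let $e(K)\in\Z/2$ be the multiplicity of $G(t)$ in $\Delta_K(t^2)$, modulo two. This is additive under connected sum. Since $G$ is irreducible and symmetric, it has even multiplicity in every polynomial of the form $f(t)f(t^{-1})$. So $e$ vanishes on $\widehat\cF_1$, on algebraically slice knots, and on negative amphichiral knots in $S^3$.

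Since $G(-1)=1$, the double cover of $S^3$ branched along $J_0$ is a homology sphere. Let $\widetilde J_0$ be the preimage of $J_0$ in this cover. The symmetry of $J_0$ lifts to a diffeomorphism that reverses the orientations of the cover and of $\widetilde J_0$. Hence $2[\widetilde J_0]=0$ in $\widehat\cC$. The exteriors of $J_0$ and $\widetilde J_0$ have the same infinite cyclic cover, and the deck transformation for $\widetilde J_0$ is the square of the one for $J_0$. Thus
\[
\Delta_{\widetilde J_0}(t^2)\doteq G(t)G(-t),
\]
and $e(\widetilde J_0)=1$.

Choose $K\subset S^3$ equivalent to $\widetilde J_0$ modulo $\widehat\cF_n$. Then $K\#K\in\cF_n$ and $e(K)=1$. So $K$ has order exactly two in $\cC/\cF_n$. If $J\subset S^3$ is negative amphichiral, then $e(K\#-J)=1$, and $K\#-J$ is not algebraically slice.
\end{proof}

\section{Self-dual knot Floer complexes}\label{sec:floer}

We now consider statement (C) at the level of algebra. Let $\cR=\F[U,V]$, where $U$ and $V$ have bigradings $(-2,0)$ and $(0,-2)$. A \emph{knot-like complex} is a finitely generated free bigraded complex $C$ over $\cR$, with differential of bigrading $(-1,-1)$, such that
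\[
H_*(C/(V-1))\cong\F[U]\qquad\text{and}\qquad H_*(C/(U-1))\cong\F[V].
\]
The generators are required to lie in degree zero for the first and second gradings, respectively.

A \emph{local map} is a grading-preserving chain map that induces an isomorphism on homology after inverting $UV$. Two complexes are \emph{locally equivalent} if there are local maps in both directions. The equivalence classes form a group under tensor product, in which the inverse is given by the dual complex; see \cite{DHST,HKPS}.

For $n>0$, Truong's invariant $\nu_n(C)$ is the least $s$ for which $C/(UV)^n$ has a cycle of bigrading $(0,-2s)$ that generates the homology after setting $V=1$. For $n<0$ it is $-\nu_{-n}(C^*)$, and $\nu_0=\tau$. All of these vanish if $C$ is locally equivalent to $\cR$.

A \emph{self-duality} of $C$ is a perfect grading-preserving bilinear form $\beta\colon C\times C\to\cR$ with $\beta(\partial x,y)=\beta(x,\partial y)$. If $C$ has one, then $C\otimes C$ is locally equivalent to $\cR$. The next proposition is a version of the classical construction of the Wu class.

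\begin{proposition}\label{prop:wu}
A knot-like complex with a symmetric self-duality is locally equivalent to $\cR$.
\end{proposition}

\begin{proof}
Let $\pi\colon\cR\to\cR$ be the additive map that sends $U^{2i}V^{2j}$ to $U^iV^j$ and kills all other monomials. Put $\omega(x)=\pi(\beta(x,x))$. Since $\beta$ is symmetric and the characteristic is two, $\omega$ is $\cR$-linear. It preserves the gradings. It is a chain map, because $\beta(\partial x,\partial x)=\beta(x,\partial^2x)=0$.

After inverting $UV$, the homology is free of rank one on a cycle $z$ of bigrading $(0,0)$, and $\beta$ is perfect on it. Hence $\beta(z,z)=1$ and $\omega(z)=1$. So $\omega\colon C\to\cR$ is a local map. Its dual is a local map $\cR\to C^*\cong C$.
\end{proof}

\begin{example}\label{ex:complex}
The symmetry hypothesis cannot be dropped. Let $C$ have nine generators, with the following bigradings:
\[
p_1,p_2:\ (-1,-1),\qquad a_0,a_1:\ (2,-2),\qquad b_0,b_1:\ (-2,2),\qquad c:\ (0,0),\qquad q_1,q_2:\ (1,1).
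\]
Define the differential by $\partial q_1=\partial q_2=0$ and
\begin{align*}
\partial p_1&=U^2a_0+V^2b_0+UVc,&\partial a_0&=V^2q_2,&\partial b_0&=U^2(q_1+q_2),&\partial c&=UVq_1,\\
\partial p_2&=U^2a_1+V^2b_1,&\partial a_1&=V^2q_1,&\partial b_1&=U^2q_1.
\end{align*}
Then $\partial^2=0$. After setting $V=1$ the homology is generated by $c+Ua_1$, and after setting $U=1$ it is generated by $c+Vb_1$. So $C$ is knot-like.

Let $\beta$ take the value $1$ on the ordered pairs
\[
(a_0,b_1),\ (a_1,b_0),\ (b_0,a_0),\ (b_0,a_1),\ (b_1,a_0),\ (c,c),\ (p_1,q_1),\ (p_1,q_2),\ (p_2,q_2),\ (q_1,p_1),\ (q_2,p_2),
\]
and the value $0$ on all other pairs of generators. This form is perfect. Substituting the formulas for $\partial$ shows that $\beta(\partial x,y)=\beta(x,\partial y)$. Only the pairs consisting of one $p_i$ and one of $a_0,a_1,b_0,b_1,c$ need to be checked. Hence $C\otimes C$ is locally equivalent to $\cR$.

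The only nonzero element of bigrading $(0,-2s)$ with $s\leq0$ is $c$, and $\partial c\neq0$ modulo $(UV)^2$. Therefore $\nu_2(C)>0$, and $C$ has order exactly two in the local equivalence group.

Here $\beta(y,x)=\beta(x,\sigma y)$, where $\sigma$ is the nontrivial involution of $C$ given by
\[
a_0\mapsto a_0+a_1,\qquad b_0\mapsto b_0+b_1,\qquad p_1\mapsto p_1+p_2,\qquad q_2\mapsto q_1+q_2,
\]
and fixing the other generators. Thus $\sigma$ plays the part of $r^2$.
\end{example}

\section{Further Directions}\label{sec:future}

Theorem~\ref{thm:main} shows that the approximate forms of (A) and (B) are false. The approximate form of (C) remains open. Example~\ref{ex:complex} suggests that links with a symmetry of order four are the place to look.

\begin{question}
Are there knots with $g_4(K\#K)\leq1$ and $\nu^+(K)$ arbitrarily large?
\end{question}

The knots $K(m,d)$ and $-K(m,d)$ are two fusions of the same symmetric link. A concordance between them would disprove Gordon's conjecture, and would give torsion modulo rational concordance.

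\begin{question}
Is there a link, reversed by an orientation-reversing symmetry $r$ of order four, with a fusion band $b$ such that the fusions along $b$ and $r(b)$ are concordant but not rationally slice?
\end{question}

Finally, Gordon's conjecture predicts a restriction on Alexander polynomials. By the proof of Theorem~\ref{thm:solv}, no argument that uses only finitely many terms of the solvable filtration can establish it.

\begin{question}
If $K\subset S^3$ and $K\#K$ is slice, must $\Delta_K(t^2)$ have the form $f(t)f(t^{-1})$?
\end{question}

\end{document}
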